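# Spatial Throughput of Energy-Harvesting Ad Hoc Networks under Arbitrary Power Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang maximized the spatial throughput of a Poisson ad hoc network powered by energy harvesting, assuming a fixed transmission power, infinite batteries and a small outage probability. In this paper the maximum is determined over all power-control policies that use no information on locations or channels. Policies may be randomized, time varying, synchronized across the network and informed of future energy arrivals. For infinite batteries, random access with one explicit power level is proved to be optimal. This holds for every path-loss exponent, every outage constraint, every arrival process obeying the law of large numbers, and a class of fading laws that includes Rayleigh, Nakagami and lognormal fading. For a finite battery capacity $B$, independent arrivals and no fading, the smallest throughput loss of a causal policy is then found as $B\to\infty$. In dense networks it decays exponentially, and fixed power attains its exact order. In sparse networks it is asymptotic to an explicit constant times $B^{-2}$, whereas fixed power loses at least a constant times $B^{-1}$.

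## I. Introduction

A transmitter that lives on harvested energy must decide when to spend it and how much to spend at a time. In a mobile ad hoc network (MANET) these decisions are coupled. Extra power protects one packet, but it drains the battery and interferes with every other link.

This paper considers a MANET whose transmitters form a Poisson point process (PPP). A packet is delivered if its signal-to-interference-and-noise ratio (SINR) reaches a target $\theta$, and at most a fraction $\epsilon$ of the packets may be lost. The density of delivered traffic is maximized over the entire power-control policy.

### A. Prior Work and Motivation

The model is due to Huang [1]. There, a transmitter sends with power $P$ whenever its battery allows, and the main result [1, Theorem 2] optimizes the number $P$. The success probability is left out of the throughput, which requires $\epsilon\ll1$. Fixed power is described in [1] as suboptimal, and more general power control is left open. Vaze [2] optimized the Aloha access probability in a noiseless version with Rayleigh fading and unit power, including finite batteries with Bernoulli arrivals. Che, Duan and Zhang [3] treated wirelessly powered networks. Like the analysis of spatial Aloha in [4], these works optimize the parameters of a prescribed policy.

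The closest results on unrestricted power distributions are those of Zhang and Haenggi. They showed that on-off power control is optimal for a single noise-limited link under common fading laws [5]. They also showed that it is a best response and a Nash equilibrium in interference-limited Poisson networks [6]. In those optimizations the interference seen by the link is held fixed. A network optimum must account for the effect of the policy on the interference, and for schedules that make the interference vary in time.

Finite batteries have been studied extensively for a single link with a concave reward. Shaviv and Özgür [7] gave policies within a constant gap of the optimum, and Srivastava and Koksal [8] achieved a loss of order $(\ln B)^2/B^2$. Inverse-square lower bounds for buffered systems go back to Berry and Gallager [9]. In the present problem the reward is not concave in the power, and it depends on the actions of all other transmitters.

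### B. Contributions and Organization

Let $\lambda_0$ be the transmitter density and $\lambda_e$ the energy-arrival rate. Let $\psi(\lambda)$ be the success probability when active transmitters have density $\lambda$ and power $\lambda_0\lambda_e/\lambda$. Let $\lambda_\epsilon$ solve $\psi=1-\epsilon$, and let $\lambda_\circ$ maximize $\lambda\psi(\lambda)$. The contributions are as follows.

1. With infinite batteries, the maximum throughput over all policies is
$$R^*=\lambda^*\psi(\lambda^*)\log_2(1+\theta),\qquad \lambda^*=\min(\lambda_0,\lambda_\epsilon,\lambda_\circ),$$
for every $\epsilon\in(0,1]$ (Theorem 1). The operating point of [1] is globally optimal exactly when $\min(\lambda_0,\lambda_\epsilon)\le\lambda_\circ$.

2. Varying the coding rate from packet to packet gives no gain over the best fixed rate (Proposition 1).

3. For battery capacity $B$, and under moment conditions on the arrivals, the optimal relative loss is determined at every density (Theorem 2). If $\lambda^*<\lambda_0$, it is $\Theta(e^{-rB})$, where $r$ is twice the exponent in [1, Proposition 1]. If $\lambda_0<\min(\lambda_\epsilon,\lambda_\circ)$, it is asymptotic to $\pi^2k\sigma^4/(2B^2)$, where $\sigma^2$ is the arrival variance and $k$ is explicit. On the boundary it is $\Theta(B^{-2})$.

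The first two results use a log-concavity theorem of Ferreira and Simon [10] and Prékopa's theorem [11], in the logarithmic coordinates familiar from geometric programming [12].

Section II describes the model. Section III treats the transmission and success probabilities. The throughput is maximized in Section IV, and Section V concludes.

## II. Model and Metric

### A. Network Model

Transmitters form a homogeneous PPP of density $\lambda_0$ in the plane. Each has its own receiver at unit distance and always has data to send. The noise power is one, the path-loss exponent is $\alpha>2$, and $\delta=2/\alpha$. In slot $t$ a typical transmitter harvests energy $Z_t\ge0$ and uses power $P_t$, where $P_t=0$ means silence. With battery capacity $B\le\infty$ and $S_0=0$, its battery level satisfies
$$0\le P_t\le S_{t-1},\qquad S_t=\min(S_{t-1}-P_t+Z_t,\,B).\tag{1}$$

A *policy* is any choice of powers that obeys (1) and has the following property. There is a random element $W$, common to the network, given which the sequences $(Z_t,P_t)_{t\ge1}$ of different transmitters are independent and identically distributed (i.i.d.). These sequences and $W$ are jointly independent of the locations and channel gains.

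Thus the power may depend on the slot index, on private and shared randomness, and on all past and future arrivals at the transmitter. Time division among randomly formed groups is allowed. The element $W$ may also describe a shared energy source such as sunlight.

**Assumption 1.** $n^{-1}\sum_{t\le n}Z_t\to\lambda_e\in(0,\infty)$ almost surely and in mean.

**Assumption 2.** The power gain $H$ of a data link is such that $\ln H$ is constant or has a log-concave density. The gains of interfering links are independent of $H$ and are i.i.d. copies of a variable $H'$ with $0<\mathsf E[H'^\delta]<\infty$.

The model of [1] has i.i.d. arrivals and $H=H'=1$. Assumption 2 also covers Rayleigh, Nakagami, Weibull and lognormal fading, and their independent products.

### B. Performance Metric

Define the *load* in slot $t$ as $L_t=\lambda_0\mathsf E[P_t^\delta\mid W]$, and put $\kappa=\pi\Gamma(1-\delta)\mathsf E[H'^\delta]$. Condition on $W$. By Slivnyak's theorem and the Laplace functional of the PPP, the interference at the typical receiver is independent of $(P_t,H)$ and has Laplace transform $\exp(-\kappa L_tz^\delta)$.

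Let $X$ be the positive stable variable with $\mathsf E e^{-zX}=e^{-z^\delta}$, independent of $H$. A packet sent with power $p$ under load $\ell$ then succeeds with probability
$$s(p,\ell)=\Pr\left(pH\ge\theta\big[1+(\kappa\ell)^{1/\delta}X\big]\right).\tag{2}$$

Write $\langle Y_t\rangle_n=n^{-1}\sum_{t\le n}\mathsf E Y_t$ and $A_t=\mathbf 1\{P_t>0\}$. The densities of transmitted and delivered packets are
$$N_n=\lambda_0\langle A_t\rangle_n,\qquad D_n=\lambda_0\langle s(P_t,L_t)\rangle_n .$$
For $\epsilon\in(0,1]$, a policy is *admissible* if $\liminf_n[D_n-(1-\epsilon)N_n]\ge0$. Its throughput is
$$R=\log_2(1+\theta)\limsup_nD_n .$$
Only the average outage is constrained, so the converse results also apply to constraints imposed per slot or per packet.

When a policy is analyzed, $n$ runs through a subsequence along which $D_n$ tends to its upper limit and the finitely many averages in use converge. Their limits are written without the subscript $n$.

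## III. Transmission and Success Probabilities

### A. Transmission Probability

Under the *on-off policy* $(q,P)$, a transmitter makes an attempt in each slot independently with probability $q$. It sends with power $P$ if $S_{t-1}\ge P$, and otherwise the attempt is *blocked*. The next lemma is a version of [1, Theorem 1] and of the best-effort argument in [13].

**Lemma 1.** If $B=\infty$ and $qP\le\lambda_e$, the on-off policy has $\langle A_t\rangle_n\to q$.

*Proof.* Let $U_m$ and $V_m$ count the attempts and the blocked attempts up to slot $m$. If slot $m$ is blocked, then $\sum_{t<m}Z_t-P(U_m-V_m)<P$. Hence, almost surely,
$$V_m<1+U_m-P^{-1}\sum_{t<m}Z_t\le o(m).$$
Since $V_m$ changes only in blocked slots, $V_n/n\to0$. Bounded convergence completes the proof. ∎

### B. Success Probability

The density of $X$ is smooth on $\mathbb R$, positive on $(0,\infty)$, and $O(x^{-1-\delta})$ at infinity. The function $G(u)=\Pr(X^{-\delta}>u)$ equals the Wright function $\sum_{j\ge0}(-u)^j/[j!\,\Gamma(1-\delta j)]$. The following is the case $\beta=1$ of [10, Theorem D(b)(ii)].

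**Lemma 2 (Ferreira and Simon).** For every $\delta\in(0,1)$, $G$ is log-concave on $(0,\infty)$.

Call a nonnegative function of positive variables *log-log concave* if its logarithm is a concave function of their logarithms, with $\ln0=-\infty$.

**Lemma 3.** The function $s$ is continuously differentiable and log-log concave on $(0,\infty)^2$. If $H=1$, then $s$ is smooth, and $-\ln s$ has a positive definite Hessian in $(\ln p,\ln\ell)$ for $p>\theta$.

The proof is given in Appendix A. Define
$$\varphi(\lambda,P)=s(P,\lambda P^\delta)=\Pr\left(\frac H\theta\ge\frac1P+(\kappa\lambda)^{1/\delta}X\right),\qquad \psi(\lambda)=\varphi\left(\lambda,\frac{\lambda_0\lambda_e}{\lambda}\right).$$
Both are log-log concave, because the substitutions are affine in logarithmic coordinates. Wherever $\varphi>0$, one has $\partial_P\varphi>0$ and $\partial_\lambda\varphi<0$. Hence $\psi$ decreases continuously from one to zero, strictly while it is positive. Let $\lambda_\epsilon$ be the solution of $\psi=1-\epsilon$, with $\lambda_\epsilon=\infty$ if $\epsilon=1$.

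The function $\lambda\psi(\lambda)$ is log-log concave and tends to zero as $\lambda\to0$, so its derivative is positive for small $\lambda$. Let $\lambda_\circ$ be the first zero of this derivative, or $\infty$ if there is none. A finite $\lambda_\circ$ is a global maximizer. Put
$$\lambda^*=\min(\lambda_0,\lambda_\epsilon,\lambda_\circ),\quad P^*=\frac{\lambda_0\lambda_e}{\lambda^*},\quad \ell^*=\lambda^*(P^*)^\delta,\quad \psi^*=\psi(\lambda^*)>0.$$
With derivatives evaluated at $(\lambda^*,P^*)$, define
$$b=\frac{\partial\ln\varphi}{\partial\ln P}>0,\qquad c=-\frac{\partial\ln\varphi}{\partial\ln\lambda}>0,\qquad a=1-b-c .$$
The number $a$ is the derivative of $\ln(\lambda\psi)$ with respect to $\ln\lambda$ at $\lambda^*$. Therefore $a\ge0$, with equality exactly when $\lambda^*=\lambda_\circ$.

**Lemma 4.** For all $p\ge0$ and $\ell>0$,
$$d(p,\ell):=a+b\,\frac p{P^*}+c\,\frac{\lambda^*p^\delta}{\ell}-\frac{s(p,\ell)}{\psi^*}\ \ge\ 0 .\tag{3}$$

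*Proof.* For $p=0$ the left side is $a$. For $p>0$, use $s(p,\ell)=\varphi(\ell/p^\delta,p)$. A concave function lies below its tangent plane, so
$$\frac{s(p,\ell)}{\psi^*}\le\left(\frac p{P^*}\right)^b\left(\frac{\lambda^*p^\delta}{\ell}\right)^c .$$
Now apply the arithmetic-geometric mean inequality with weights $a,b,c$. ∎

Set $d(0,0)=a$. The first three terms of (3) charge a packet for its slot, its energy and its share of the load. Each of these resources has a budget that no policy can change.

## IV. Network Throughput

### A. Infinite Battery Capacity

**Theorem 1.** Let Assumptions 1 and 2 hold, and let $\alpha>2$, $\theta>0$ and $\epsilon\in(0,1]$. For every $B\le\infty$, every admissible policy satisfies
$$R\le R^*:=\lambda^*\psi(\lambda^*)\log_2(1+\theta).$$
If $B=\infty$, the on-off policy $(\lambda^*/\lambda_0,P^*)$ attains $R^*$, and its outage probability is at most $\epsilon$ in every slot.

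*Proof.* The on-off policy has $L_t\le\ell^*$, so each of its packets succeeds with probability at least $\psi^*\ge1-\epsilon$. By Lemma 1, $N_n\to\lambda^*$. Its throughput is therefore at least $R^*$.

Now take any admissible policy. Let $\Delta=1-R/R^*$ be its relative loss, and let $w=\lambda_e-\langle P_t\rangle$ be its rate of unused energy. By (1) and Assumption 1, $w\ge0$. Almost surely $P_t>0$ implies $L_t>0$, and conditioning on $W$ gives
$$\lambda_0\mathsf E\big[P_t^\delta/L_t;\ P_t>0\big]=\Pr(L_t>0)\le1 .$$
Averaging the definition (3) over transmitted packets yields
$$\lambda_0\langle A_td(P_t,L_t)\rangle\le aN+b\lambda^*(1-w/\lambda_e)+c\lambda^*-D/\psi^* .$$
Since $D/\psi^*=\lambda^*(1-\Delta)$ and $a+b+c=1$, this reads
$$\Delta\ge a\left(1-\frac N{\lambda^*}\right)+\frac{bw}{\lambda_e}+\frac{\lambda_0}{\lambda^*}\langle A_td(P_t,L_t)\rangle .\tag{4}$$

The first term on the right is handled according to which of the three densities is smallest.

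- If $\lambda^*=\lambda_0$, it is nonnegative because $N\le\lambda_0$.
- If $\lambda^*=\lambda_\circ$, it vanishes because $a=0$.
- If $\lambda^*=\lambda_\epsilon$, admissibility gives $N\le D/\psi^*=\lambda^*(1-\Delta)$. The term is then at least $a\Delta$, and it can be moved to the left because $0<1-a\le1$.

In every case,
$$\Delta\ge\frac{bw}{\lambda_e}+\langle A_td(P_t,L_t)\rangle\ge0,\tag{5}$$
where the last inequality is Lemma 4. ∎

**Corollary 1.** Let $H=H'=1$, $B=\infty$, $\epsilon<1$ and $\hat\lambda=\min(\lambda_0,\lambda_\epsilon)$. The active density $\hat\lambda$ with power $\lambda_0\lambda_e/\hat\lambda$ is optimal among all policies if and only if $\hat\lambda\le\lambda_\circ$. In that case every admissible policy also has $\limsup_nN_n\le\hat\lambda$.

*Proof.* By the strict concavity in Lemma 3, $\lambda_\circ$ is the only maximizer of $\lambda\psi(\lambda)$. The first claim thus follows from Theorem 1. The second follows from $\limsup_nN_n\le\min\{\lambda_0,\lambda^*\psi^*/(1-\epsilon)\}$. ∎

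**Remark 1.** The nominal density $\mu_\epsilon$ of [1] satisfies $G(\kappa\mu_\epsilon)=1-\epsilon$. Without fading, the equation for $\lambda_\epsilon$ is therefore
$$\lambda=\mu_\epsilon\left(\frac1\theta-\frac{\lambda}{\lambda_0\lambda_e}\right)^\delta,$$
which is the polynomial equation of [1, Theorem 2] in the variable $x=\sqrt{\lambda_0\lambda_e/\lambda}$. The maximum found there is $\hat\lambda\log_2(1+\theta)$, for the metric that counts all transmitted packets. Since $\lambda_\epsilon\to0$ as $\epsilon\to0$, Corollary 1 shows that no policy exceeds this value when $\epsilon$ is small. When $\hat\lambda>\lambda_\circ$, Theorem 1 gives both more delivered traffic and less outage than that design.

**Remark 2.** For Rayleigh fading with unit mean, everything is in closed form:
$$\psi(\lambda)=e^{-\lambda/\lambda_\circ},\qquad \lambda_\circ=\left(\frac{\theta}{\lambda_0\lambda_e}+\kappa\theta^\delta\right)^{-1},\qquad\lambda_\epsilon=\lambda_\circ\ln\frac1{1-\epsilon}.$$

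**Remark 3.** Some condition on the fading is necessary. Let $\theta=\epsilon=1$ and $\lambda_e=2$, and let $H$ equal $1$ or $1/3$ with equal probability. A single power level delivers at most $1/2$ packet per transmitter and slot if it is below $3$, and at most $2/3$ otherwise. An equal mixture of levels just above $1$ and $3$ approaches $3/4$ as $\lambda_0\to0$.

Next, let a policy also choose a target $\theta_t\in[\theta_-,\theta_+]\subset(0,\infty)$ for each packet, which then carries $\log_2(1+\theta_t)$ bits. Here $N_n$ and $D_n$ count bits in place of packets, and $R=\limsup_n D_n$. Write $R^*(\theta)$ for the value in Theorem 1.

**Proposition 1.** If $B=\infty$, the supremum of the throughput over admissible policies that adapt both power and rate is $\sup_{\theta_-\le\theta\le\theta_+}R^*(\theta)$.

The proof is given in Appendix B.

### B. Finite Battery Capacity

The following assumption is in force throughout this subsection.

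**Assumption 3.** $H=H'=1$. The $Z_t$ are i.i.d. copies of a variable $Z$ with variance $\sigma^2>0$ and $\mathsf EZ^4<\infty$. Policies are *causal*, meaning that $Z_t$ is independent of the $\sigma$-field $\mathcal F_t$ generated by $W$, $Z_1,\dots,Z_{t-1}$ and $P_1,\dots,P_t$.

Let $\Delta^*(B)$ be the infimum of $\Delta=1-R/R^*$ over admissible causal policies. Define
$$\xi_t=Z_t-\lambda_e,\qquad O_t=(S_{t-1}-P_t+Z_t-B)_+,\qquad h(u)=\min(u_+,u_+^2).$$
Thus $O_t$ is the overflow, and $w=\langle O_t\rangle$ because $S_t$ is bounded. The letter $C$ denotes positive constants that depend on neither $B$ nor the policy.

Inequality (5) charges a policy for overflow and for deviations from $(P^*,\ell^*)$. The next four lemmas, proved in Appendices C–F, determine how small these charges can be.

**Lemma 5.** The function $d$ and its gradient vanish at $(P^*,\ell^*)$, and its Hessian there is positive definite. In particular,
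$$k:=\partial_p^2d(P^*,\ell^*)=-\frac{\partial_p^2s(P^*,\ell^*)}{\psi^*}-\frac{c\,\delta(1-\delta)}{(P^*)^2}>0 .\tag{6}$$
Outside any neighborhood $\mathcal U$ of this point, $d(p,\ell)\ge(a+bp/P^*)/C_{\mathcal U}$ for some constant $C_{\mathcal U}$.

When $P^*>\lambda_e$, a Cramér condition of the kind assumed in [1] is used:
$$\mathsf Ee^{r(Z-P^*)}=1\quad\text{and}\quad\mathsf Ee^{r_1Z}<\infty\qquad\text{for some }0<r<r_1 .\tag{7}$$

**Lemma 6.** For large $B$, every causal policy satisfies
$$\langle O_t+(P_t-\lambda_e)_+\rangle\ge\frac{\sigma^2}{6B}.\tag{8}$$
If $P^*>\lambda_e$ and (7) holds, it also satisfies
$$\langle O_t+h(P_t-P^*)\rangle\ge e^{-rB}/C.\tag{9}$$

The exact constant needs a finer bound. A power change made by all transmitters together has a different cost from an individual one, since it also moves the load. The next lemma shows that common changes do not help to keep the batteries within range.

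**Lemma 7.** Let $B\ge1$ and suppose that $S_t-S_{t-1}=\xi_t-m_t-x_t-e_t$. Here $m_t$ is a function of $W$, $x_t$ is $\mathcal F_t$-measurable, and $|m_t|,|x_t|\le1$. Then for every $\eta\in(0,1)$,
$$\langle x_t^2\rangle\ge(1-\eta)\frac{\pi^2\sigma^4}{B^2}-C_\eta\left(\frac1{B^3}+\frac{\langle m_t^2+x_t^2+|e_t|\rangle}{B}\right).$$

**Lemma 8.** For large $B$ there is a causal policy, using no common randomness, with $P_t\in[0,2\lambda_e]$ and the following property. The law of $P_t$ converges in total variation to that of a variable $P$ such that, as $B\to\infty$,
$$\lambda_e-\mathsf EP=o(B^{-2}),\qquad \mathsf E(P-\lambda_e)^2\le(1+o(1))\frac{\pi^2\sigma^4}{B^2},\qquad\mathsf E|P-\lambda_e|^3=o(B^{-2}).$$

**Theorem 2.** Under Assumption 3, the following hold as $B\to\infty$.

1. If $\lambda_0>\min(\lambda_\epsilon,\lambda_\circ)$ and (7) holds, then $\Delta^*(B)=\Theta(e^{-rB})$. This order is attained by sending with power $P^*$ whenever possible.
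2. If $\lambda_0<\min(\lambda_\epsilon,\lambda_\circ)$, then
$$\Delta^*(B)=(1+o(1))\,\frac{\pi^2k\sigma^4}{2B^2},$$
with $k$ given by (6). Every admissible causal policy with a single nonzero power level has $\Delta\ge1/(CB)$.
3. If $\lambda_0=\min(\lambda_\epsilon,\lambda_\circ)$, then $\Delta^*(B)=\Theta(B^{-2})$.

*Proof.* Lemma 5 implies $h(p-P^*)\le Cd(p,\ell)$. Hence, by (5), every admissible policy satisfies
$$\langle O_t+h(P_t-P^*)\rangle\le C\Delta .\tag{10}$$

*Case 1.* Here $P^*>\lambda_e$, and the lower bound follows from (9) and (10).

For the upper bound, take $P_t=P^*\mathbf 1\{S_{t-1}\ge P^*\}$. As in [1], compare the battery with the reflected random walk $Q_t=(Q_{t-1}+Z_t-P^*)_+$, $Q_0=0$. Since
$$S_t+O_t\le\max(S_{t-1},2P^*)+Z_t-P^*,$$
induction gives $S_t+O_t\le2P^*+Q_t$. Kingman's bound $\Pr(Q_t>y)\le e^{-ry}$ then yields $w\le r^{-1}e^{-r(B-2P^*)}$ for $B\ge2P^*$.

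By (7), $\Pr(Z>P^*)>0$. The chain $S_t$ therefore reaches $B$ from every state in a fixed number of steps, with probability bounded below. By Doeblin's theorem it converges in total variation. The active density thus tends to $\lambda^*(1-w/\lambda_e)\le\lambda^*$, and the limiting success probability is at least $\psi^*$. The policy is admissible and has $\Delta\le w/\lambda_e$.

*Lower bounds in Cases 2 and 3.* Now $\lambda^*=\lambda_0$ and $P^*=\lambda_e$. Since $u_+\le h(u)+\sqrt{h(u)}$, (8) and (10) give $\sigma^2/(6B)\le C\Delta+\sqrt{C\Delta}$. Thus $\Delta\ge1/(CB^2)$, which is the lower bound in Case 3.

Because $d(0,\cdot)=a$, inequality (4) becomes
$$\Delta\ge bw/\lambda_e+\langle d(P_t,L_t)\rangle .\tag{11}$$
Its derivation does not use admissibility, and equality holds if $\Pr(L_t>0)\to1$.

Consider Case 2, where $a>0$. If the only nonzero power level is at most $\lambda_e$, then $(P_t-\lambda_e)_+=0$. If it exceeds $\lambda_e$, then $\langle P_t\rangle\le\lambda_e$ and (11) give
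$$\langle(P_t-\lambda_e)_+\rangle\le\lambda_e\langle1-A_t\rangle\le\lambda_e\Delta/a .$$
In either event, (8) and (11) yield $\Delta\ge1/(CB)$.

For a general policy, fix $\eta\in(0,1)$, on which the constants may now depend. Completing the square in the Hessian gives a number $\tau$ and a small rectangle $\mathcal U=\mathcal U_1\times\mathcal U_2$ around $(\lambda_e,\ell^*)$ on which
$$d(p,\ell)\ge(1-\eta)\frac k2\big[p-\lambda_e-\tau(\ell-\ell^*)\big]^2+\frac{(\ell-\ell^*)^2}C .$$
Outside $\mathcal U$, Lemma 5 and $a>0$ give $d\ge(1+p)/C$. Define
$$\begin{aligned}
m_t&=\tau(L_t-\ell^*)\mathbf 1\{L_t\in\mathcal U_2\},\\
x_t&=(P_t-\lambda_e-m_t)\mathbf 1\{(P_t,L_t)\in\mathcal U\},\\
e_t&=P_t-\lambda_e-m_t-x_t+O_t .
\end{aligned}$$
These satisfy the hypotheses of Lemma 7 when $\mathcal U$ is small. By (11),
$$\Delta\ge(1-\eta)\frac k2\langle x_t^2\rangle,\qquad\langle m_t^2+x_t^2+|e_t|\rangle\le C\Delta .$$
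Lemma 7 now gives
$$\left(1+\frac CB\right)\Delta\ge(1-\eta)^2\frac{\pi^2k\sigma^4}{2B^2}-\frac C{B^3}.$$
Let $B\to\infty$ and then $\eta\to0$.

*Upper bounds in Cases 2 and 3.* Use the policy of Lemma 8. Its load tends to $\ell=\lambda_0\mathsf EP^\delta$. On $[0,2\lambda_e]$, the function $p^\delta$ differs from its tangent at $\lambda_e$ by at most $C(p-\lambda_e)^2$. Hence $\ell-\ell^*=O(B^{-2})$.

For $p\in[0,2\lambda_e]$ and $\ell$ near $\ell^*$, the function $d$ is bounded, so Taylor's formula gives
$$d(p,\ell)\le\frac k2(p-\lambda_e)^2+C\left(|p-\lambda_e|^3+|p-\lambda_e||\ell-\ell^*|+|\ell-\ell^*|^2\right).$$
Equality holds in (11), and therefore $\Delta\le(1+o(1))\pi^2k\sigma^4/(2B^2)$.

The delivered fraction of packets is at least $\psi^*(1-\Delta)$. If $\lambda_0<\lambda_\epsilon$, then $\psi^*>1-\epsilon$ and the policy is admissible for large $B$.

If $\lambda_0=\lambda_\epsilon$, cancel each scheduled transmission independently with probability $q$, leaving the rest of the schedule unchanged. The limiting load becomes $(1-q)\ell$. Note that $\partial_\ell s\le0$ everywhere, that $\partial_\ell s(\lambda_e,\ell^*)<0$, and that $P\to\lambda_e$ in probability. For small $q$ the delivered fraction is therefore at least
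$$\mathsf Es(P,(1-q)\ell)\ge\psi^*(1-\Delta)+q/C .$$
Taking $q$ to be a large multiple of $B^{-2}$ restores admissibility, at an additional relative loss of at most $q$. ∎

**Remark 4.** In a dense network the optimal policy is silent in a positive fraction of the slots, and moving these slots absorbs fluctuations in the arrivals at no cost. In a sparse network every slot is used, so the fluctuations must be absorbed by the power. Adaptation to the battery level then improves the order of the loss.

## V. Conclusion

The maximum spatial throughput of an energy-harvesting Poisson network has been determined over all policies that ignore locations and channels. With infinite batteries, one power level and one coding rate suffice. With large finite batteries, fixed power remains order-optimal in dense networks. In sparse networks adaptation is necessary, and the leading term of the optimal loss has been found.

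Two problems are not settled here. The first is the exact optimum for a small battery. The second is the optimum when transmitters observe channels, neighbors or acknowledgments. Theorem 1 cannot extend to fully informed transmitters. They could cancel exactly the packets that would fail, and so achieve the throughput for $\epsilon=1$ with no outage.

## Appendix A: Proof of Lemma 3

Let $F$ be the distribution function of $X$. By (2),
$$s(p,\ell)=\mathsf EF\big((pH/\theta-1)(\kappa\ell)^{-1/\delta}\big).$$
Since $(1+|x|)F'(x)$ is bounded, dominated convergence shows that $s$ is continuously differentiable. It is smooth if $H=1$.

Let $\Lambda(v)=-\ln G(e^v)$. The function $-G'/G$ is positive, and by Lemma 2 it is nondecreasing. Hence $\Lambda''\ge\Lambda'>0$. On the half-space $x+z>\ln\theta$, define the convex function
$$v(x,y,z)=\ln\kappa+y-\delta\ln(e^{x+z}/\theta-1).$$
Then $e^{-\Lambda(v)}$, extended by zero, is log-concave on $\mathbb R^3$, and $s(e^x,e^y)$ is its expectation at $z=\ln H$. If $H$ is constant, log-log concavity follows at once. Otherwise it follows from Prékopa's theorem [11], which states that marginals of log-concave functions are log-concave.

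If $H=1$, the Hessian of $-\ln s$ in $(x,y)$ is
$$\Lambda''\,\nabla v\nabla v^{\mathsf T}+\Lambda'\operatorname{diag}(v_{xx},0).$$
It is positive definite because $v_{xx}>0$ and $v_y=1$. ∎

## Appendix B: Proof of Proposition 1

Achievability follows from Theorem 1. For the converse, take an admissible policy with $R>0$. The success probability $s$ depends only on $(p/\theta,\ell)$, so it is log-log concave in $(p,\ell,\theta)$. The rate $\beta=\log_2(1+\theta)$ is log-log concave as well, since $\theta/[(1+\theta)\ln(1+\theta)]$ is decreasing.

For each horizon $n$, consider the measure $\lambda_0\langle A_t\mathbf 1\{(P_t,L_t,\theta_t)\in\cdot\}\rangle_n$. Let $\nu$ be its restriction to a compact subset of $\{s>0\}\cap(0,\infty)^3$, chosen so that $g=\int\beta s\,d\nu\ge D_n-1/n$. Let $(\bar p,\bar\ell,\bar\theta)$ be the geometric means of the coordinates under the probability measure $\beta s\,d\nu/g$. Let $\bar\beta$ and $\bar s$ be the values of $\beta$ and $s$ at this point, and put $\bar\lambda=g/(\bar\beta\bar s)$.

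The four functions
$$\frac1{\beta s},\qquad\frac p{\beta s},\qquad\frac{p^\delta}{\ell\beta s},\qquad\frac1s$$
are convex in logarithmic coordinates. Jensen's inequality gives, respectively,
$$\bar\lambda\le\lambda_0,\qquad\bar\lambda\bar p\le\lambda_0\lambda_e+o(1),\qquad\frac{\bar\lambda\bar p^\delta}{\bar\ell}\le1,\qquad\bar s\ge\frac g{\int\beta\,d\nu}\ge1-\epsilon-o(1).$$
The third inequality shows that $\varphi(\bar\lambda,\bar p)\ge\bar s$ for the target $\bar\theta$.

Since $\bar\lambda\ge g/\log_2(1+\theta_+)$, there is a subsequence along which $\bar\theta\to\theta$ and $\bar\lambda\to\lambda\in(0,\lambda_0]$. By monotonicity in the power and continuity, $\psi(\lambda)\ge\limsup\bar s$ for the target $\theta$. Therefore $\lambda\le\lambda_\epsilon$ and
$$R\le\lambda\psi(\lambda)\log_2(1+\theta)\le R^*(\theta).\qquad∎$$

## Appendix C: Proof of Lemma 5

Let $m=a+bp/P^*+c\lambda^*p^\delta/\ell$ and $J=\ln m-\ln(s/\psi^*)$, so that $d=m(1-e^{-J})$. By Lemma 4, $J\ge0$. At $(P^*,\ell^*)$ one has $m=1$ and $J=0$, so this point minimizes both $J$ and $d$.

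In logarithmic coordinates $\ln m$ is convex. By Lemma 3, $J$ is then convex, with values in $[0,\infty]$, and has a positive definite Hessian at its minimum. The Hessian of $d$ there is the same. Positive definiteness at a critical point does not depend on the coordinates.

By convexity, $J$ is bounded away from zero outside any neighborhood of its minimum. Since $m\ge a+bp/P^*$, the last claim follows for $p>0$. It is immediate for $p=0$. ∎

## Appendix D: Proof of Lemma 6

The proof of (8) is a drift argument of the type used in [9]. If $O_t>0$ then $S_t=B$, and always $O_t\le Z_t$. Thus
$$(S_t+O_t)^2\le S_t^2+3BO_t+Z_t^2\mathbf 1\{Z_t>B\}.$$
On the other hand,
$$\mathsf E[(S_t+O_t)^2\mid\mathcal F_t]=(S_{t-1}-P_t+\lambda_e)^2+\sigma^2\ge S_{t-1}^2-2B(P_t-\lambda_e)_++\sigma^2 .$$
Averaging over $t$ proves (8) as soon as $\mathsf E[Z^2;Z>B]\le\sigma^2/2$.

For (9), put $\bar Z=Z_t-P^*$ and decrease $r_1$ if necessary so that $r<r_1\le2r$. By Jensen's inequality, $\mu:=\mathsf Ee^{r_1\bar Z}-1>0$. Fix $K>0$ with $2\mathsf E[e^{r_1\bar Z};\bar Z>K]\le\mu/2$. For $y\ge-P^*$, define
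$$V(y)=e^{r(y-B)}+e^{r_1(y-B)}-\gamma y,\qquad\gamma=re^{-r(B+P^*)},$$
and $\hat V(y)=V(\min(y,B+K))$. Then $0\le\hat V'(y)\le C\min(1,e^{r(y-B)})$ almost everywhere.

Write $x=S_{t-1}$, $u=(P_t-P^*)_+$ and $z=e^{r(x-B)}\le1$. Since $S_t+O_t\ge x+\bar Z-u\ge-P^*$, the bounds on $\hat V'$ give
$$V(S_t)\ge\hat V(x+\bar Z)-Cuz\,e^{r\bar Z}-CO_t .$$
Also $V(y)-\hat V(y)\le2e^{r_1(y-B)}\mathbf 1\{y>B+K\}$. By (7), the choice of $K$, and $e^{r_1(x-B)}\ge z^2$,
$$\mathsf E[\hat V(x+\bar Z)\mid\mathcal F_t]\ge V(x)+\frac\mu2z^2+\gamma(P^*-\lambda_e).$$
Finally, $Cuz-\mu z^2/2\le\min\{Cu,\,C^2u^2/(2\mu)\}$, which is at most a constant times $h(u)$. Combining these estimates,
$$\mathsf E[V(S_t)-V(S_{t-1})]\ge\gamma(P^*-\lambda_e)-C\,\mathsf E[O_t+h(P_t-P^*)].$$
The left side averages to zero, which proves (9). ∎

## Appendix E: Proof of Lemma 7

The proof tracks the entropy of the battery distribution, which a common shift does not change. Fix $\tau\in(0,1)$, on which the constants may depend. Let $\chi(y)=(4\tau)^{-1}\operatorname{sech}^2(y/(2\tau))$ be the logistic density. For $|z|\le2$ and $0\le i\le3$,
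$$|\chi^{(i)}(y-z)|\le C\chi(y),\qquad\chi(y-z)\ge\chi(y)/C .$$
Define
$$f_t(y)=\mathsf E[\chi(y-S_t/B)\mid W],\qquad j_t(y)=\mathsf E[x_t\,\chi(y-S_{t-1}/B)\mid W],$$
$$\varrho_t=B^{-3}+B^{-1}\mathsf E\big[m_t^2+x_t^2+|e_t|\ \big|\ W\big],$$
and abbreviate $f=f_{t-1}$. Then $\chi/C\le f_t\le C\chi$, so the entropies $\mathcal H_t=-\int f_t\ln f_t$ are uniformly bounded.

Multiply $z\mapsto\chi(y-z)$ by a fixed smooth cutoff that equals one on $[0,1]$ and vanishes outside $[-1,2]$. The first three derivatives of the product are bounded by $C\chi(y)$ on the whole line. Remove $e_t/B$ from its argument using the first-derivative bound, and expand to second order about $S_{t-1}/B$. Since $\xi_t$ is centered and independent of $\mathcal F_t$,
$$f_t-f=\frac{m_tf'+j_t'}B+\frac{\sigma^2f''}{2B^2}+O(\varrho_t)\chi ,\tag{12}$$
uniformly in $y$.

It follows that $(f_t-f)^2\le C\varrho_t\chi^2$. For $\varrho_t\le1$ this comes from squaring (12), and for $\varrho_t>1$ from $|f_t-f|\le C\chi$. Hence
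$$\int f_t\ln\frac{f_t}f\le\int\frac{(f_t-f)^2}f\le C\varrho_t .$$

Let $I_t=\int f'^2/f$ be the Fisher information. Insert (12) into
$$\mathcal H_t-\mathcal H_{t-1}=-\int(f_t-f)\ln f-\int f_t\ln\frac{f_t}f$$
and integrate by parts. The term containing $m_t$ vanishes because $\int f'\ln f=0$. Since $\int\chi|\ln f|\le C$,
$$\mathcal H_t-\mathcal H_{t-1}\ge\frac1B\int\frac{j_tf'}f+\frac{\sigma^2I_t}{2B^2}-C\varrho_t .$$
By the Cauchy–Schwarz inequality, $\int j_t^2/f\le\mathsf E[x_t^2\mid W]$. The first term on the right is therefore at least $-B^{-1}(I_t\,\mathsf E[x_t^2\mid W])^{1/2}$, and so
$$\mathcal H_t-\mathcal H_{t-1}\ge\frac{\sigma^2I_t}{4B^2}-\frac{\mathsf E[x_t^2\mid W]}{\sigma^2}-C\varrho_t .\tag{13}$$

It remains to bound $I_t$. The least Fisher information of a density on a unit interval is $4\pi^2$ (see [14]), and an approximate version of this fact is needed. Let $\mathcal J=[-\sqrt\tau,1+\sqrt\tau]$. At both endpoints $f\le\vartheta^2:=\tau^{-1}e^{-1/\sqrt\tau}$, and $\int_{\mathcal J}f\ge1-2e^{-1/\sqrt\tau}$. Wirtinger's inequality for $(\sqrt f-\vartheta)_+$ on $\mathcal J$ gives
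$$\frac{\sqrt{I_t}}2\ge\frac\pi{|\mathcal J|}\left[\big(1-2e^{-1/\sqrt\tau}\big)^{1/2}-\vartheta|\mathcal J|^{1/2}\right].$$
The right side tends to $\pi$ as $\tau\to0$. Choose $\tau$ so that $I_t\ge4\pi^2(1-\eta)$. Taking expectations in (13) and averaging over $t$ proves the lemma. ∎

## Appendix F: Proof of Lemma 8

The policy imitates the drift of a Brownian motion conditioned to stay in an interval [15]. Related drift-control problems are studied in [16]. Put
$$M=\frac B2-\lambda_e,\qquad K=\ln B,\qquad\omega=\frac{\pi}{2(M+K)}\sim\frac\pi B .$$
For $|y|\le M$, define
$$v(y)=\omega\tan\omega y,\qquad g(y)=\omega\sec\omega y,\qquad u(y)=\sigma^2v(y).$$
Then $v'=g^2=\omega^2+v^2$ and $g'=gv$. With $\rho(y)=M+K-|y|$, one has $1/\rho\le g\le\pi/(2\rho)$. In particular $|v|\le g=O(1/K)$. Take $B$ so large that $g\le1$ and $|u|\le\lambda_e$.

Start with $Y_1=-M$ and $P_1=0$. Let $Y_{t+1}$ be the point of $[-M,M]$ nearest to $Y_t+\xi_t-u(Y_t)$, and let $T_t$ be the distance between these two points. Set
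$$P_{t+1}=\min\{Y_t+M+Z_t,\ \lambda_e+u(Y_t)\}\in[0,2\lambda_e].$$
Then $P_{t+1}+Y_{t+1}+M\le\min(Y_t+M+Z_t,B)$. By induction $S_{t-1}-P_t\ge Y_t+M\ge0$, so (1) holds.

Since $\Pr(\xi_t>0)>0$ and $\sup|u|\to0$, for large $B$ the chain $Y_t$ reaches $M$ from every state in a fixed number of steps, with probability bounded below. By Doeblin's theorem it converges in total variation. Expectations below refer to its stationary law.

For $\gamma\in\{0,\tfrac12\}$, let $V$ be an even function with $V'=vg^\gamma$ on $[-M,M]$, continued along its tangents outside. On $[-M,M]$,
$$V''=g^\gamma\big[\omega^2+(1+\gamma)v^2\big],\qquad|V'''|\le Cg^3,\qquad|V'|\le1 .$$
For $|y|\le M$ and every real $\zeta$,
$$V(y+\zeta)-V(y)\le V'(y)\zeta+\tfrac12V''(y)\zeta^2+Cg(y)^3\big(|\zeta|^3+\zeta^4\big).\tag{14}$$
To see this, suppose first that $|\zeta|\le\rho(y)/2$. Then $g\le\pi g(y)$ on the part of the segment from $y$ to $y+\zeta$ inside $[-M,M]$, and $V''=0$ on the rest, so Taylor's formula applies. If $|\zeta|>\rho(y)/2$, the first-order remainder is at most $2|\zeta|\le16g(y)^3\zeta^4$.

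Take $y=Y_t$ and $\zeta=\xi_t-u(Y_t)$. By stationarity, the left side of (14) has expectation $V'(M)\mathsf ET_t$. Using $\mathsf EZ^4<\infty$,
$$V'(M)\,\mathsf ET_t\le\frac{\sigma^2}2\,\mathsf E\Big[g^\gamma\big(\omega^2-(1-\gamma)v^2\big)\Big]+C\,\mathsf Eg^3 .$$
Since $g^3=g^{1-\gamma}g^\gamma(\omega^2+v^2)$ and $g^{1-\gamma}\to0$ uniformly,
$$V'(M)\,\mathsf ET_t\le\frac{\sigma^2}2\,\mathsf E\Big[g^\gamma\big((1+o(1))\omega^2-(1-\gamma-o(1))v^2\big)\Big].\tag{15}$$

With $\gamma=0$, (15) gives $\mathsf Eu^2\le(1+o(1))\pi^2\sigma^4/B^2$.

With $\gamma=\tfrac12$, the integrand in (15) is positive only where $|v|\le2\omega$, and there $g\le3\omega$. The right side is thus at most $CB^{-5/2}$. Since $V'(M)\sim K^{-3/2}$, it follows that $\mathsf ET_t=O(K^{3/2}B^{-5/2})=o(B^{-2})$.

Finally, $P_{t+1}-\lambda_e=u(Y_t)-U_t$, where $U_t$ is the amount clipped at $-M$ and $0\le U_t\le\min(T_t,2\lambda_e)$. Also $Y_{t+1}-Y_t=Z_t-P_{t+1}-(T_t-U_t)$. Therefore $0\le\lambda_e-\mathsf EP\le\mathsf ET_t$, and
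$$\mathsf E(P-\lambda_e)^2\le\mathsf Eu^2+C\,\mathsf ET_t,\qquad\mathsf E|P-\lambda_e|^3\le C\big(\sup|u|\cdot\mathsf Eu^2+\mathsf ET_t\big).$$
The three claims follow. ∎
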